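# Quantum ergodicity on piecewise hyperbolic complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quantum ergodicity theorem for the Kirchhoff Laplacian on complexes glued from hyperbolic polygons, with arbitrary angles and any number of faces along an edge. On every such complex, almost all high-energy eigenfunctions equidistribute inside each face. On a simplicial complex with generic edge lengths they equidistribute on the whole space, in contrast with metric graphs. Earlier results of this kind assumed that the ray-splitting dynamics is ergodic and that split rays almost never recombine. We make no dynamical assumption. The proof keeps all interference terms, and shows that the invariants of the resulting flow have bounded variation and no jumps.

## 1. Introduction

### 1.1. Background and motivation

On a closed manifold with ergodic geodesic flow, almost all Laplace eigenfunctions equidistribute at high energy. This is the quantum ergodicity theorem of Shnirelman, Zelditch and Colin de Verdière [Sh, Z87, CdV85]. It was extended to ergodic billiards by Gérard and Leichtnam [GL] and by Zelditch and Zworski [ZZ]. In all these settings a wave packet follows a single ray.

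This is no longer so on a space that branches. A wave reaching an edge shared by several faces splits among them, and the pieces may later meet and interfere. Laplacians on such spaces arise as limits of thin domains and as higher-dimensional analogues of quantum graphs [CK, AK].

The closest earlier work is that of Jakobson, Safarov and Strohmaier [JSS], who proved a conditional quantum ergodicity theorem for ray splitting at a discontinuity of the metric. An appendix by Colin de Verdière constructs an example. As explained in [CdV15], their theorem carries over to simplicial complexes under two hypotheses: the Markov process describing the split rays is ergodic, and recombining rays have measure zero.

In dimension one the second hypothesis fails, and so does the conclusion. Colin de Verdière [CdV15] showed that a metric graph with generic edge lengths is not quantum ergodic unless it is an interval or a circle. Positive results for graphs therefore concern sequences of growing graphs, as in [AISW].

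This leaves the question of whether Shnirelman's theorem survives branching on a fixed complex of dimension two. We know of no unconditional result, apart from cases that reduce by symmetry to unbranched problems. We answer the question for complexes with hyperbolic faces.

### 1.2. Main results

A *piecewise hyperbolic complex* $X$ is built from finitely many compact convex polygons $W_1,\dots,W_n$ in the hyperbolic plane $\mathbb H$, called *faces*. Their sides are divided into classes, called *edges*, and all sides in a class are identified isometrically with one segment. The number $m\ge1$ of sides in an edge is its *valence*. A *chamber* is a maximal union of faces connected through edges of valence $2$. No condition is imposed at the vertices.

The *Kirchhoff Laplacian* $\Delta$ is the operator of the form $\int_X|\nabla f|^2$, defined on those $f\in\bigoplus_iH^1(W_i)$ whose traces agree on each edge. Its spectrum is discrete. Let $(\psi_j)$ be any orthonormal basis of eigenfunctions, with eigenvalues $\lambda_j$. Put
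$$N(\lambda)=\#\{j:\lambda_j\le\lambda\},\qquad \operatorname{Var}(a,\lambda)=\frac1{N(\lambda)}\sum_{\lambda_j\le\lambda}|\langle a\psi_j,\psi_j\rangle|^2 .$$

**Theorem 1.1.** *Let $X$ be any piecewise hyperbolic complex and $a\in L^2(X)$. Let $\bar a$ be the function equal on each chamber to the mean of $a$ over that chamber. Then*
$$\operatorname{Var}(a-\bar a,\lambda)\longrightarrow0\qquad(\lambda\to\infty).$$

Thus, along a subsequence of density one, every weak limit of the measures $|\psi_j|^2\,d\mathrm{Vol}$ is a multiple of the area on each chamber. The theorem covers compact quotients of Fuchsian buildings and all their deformations through convex polygons.

In this generality the chambers need not receive mass in proportion to their areas. Glue three copies of a compact hyperbolic surface along its geodesic boundary. A Dirichlet eigenfunction $\phi$ of the surface gives the eigenfunction $(\phi,-\phi,0)$. So there is an eigenbasis in which a third of the functions vanish on an entire chamber. Our second theorem shows that this does not happen for generic simplicial complexes.

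**Theorem 1.2.** *Let $X$ be a finite simplicial complex which is the union of its triangles, and in which any two triangles are joined by a chain of triangles sharing edges. Make the triangles hyperbolic by choosing edge lengths $\ell_e$ that satisfy the strict triangle inequalities. If the numbers $\cosh\ell_e$ are algebraically independent over $\mathbb Q$, then for every $a\in L^2(X)$,*
$$\frac1{N(\lambda)}\sum_{\lambda_j\le\lambda}\Big|\langle a\psi_j,\psi_j\rangle-\frac1{\operatorname{Vol}X}\int_Xa\Big|^2\longrightarrow0\qquad(\lambda\to\infty).$$

The hypothesis holds for almost every choice of lengths, and for a residual set of them. There are also explicit choices. By the Lindemann–Weierstrass theorem one can take $\ell_e=1+p_e^{-1/2}$, where the $p_e$ are distinct primes.

### 1.3. Further discussions and generalisations

The example above has recombining rays in positive measure, so Theorem 1.1 applies outside the hypotheses recalled in Section 1.1. The reason is that we do not replace amplitudes by probabilities. Our classical observables are kernels on a measured equivalence relation, in the sense of Feldman and Moore [FM]. Noncommutative limits of this general kind appear in [Z96, JS]. Our treatment of the vertices is a version of Hopf's argument, in which the structure of functions of bounded variation replaces the local ergodic theorems of [SC, LW].

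The proof gives no rate of convergence. It uses constant negative curvature in an essential way, and we do not treat Euclidean faces or higher dimensions. It also says nothing about subsequences of density zero.

**Question 1.3.** Under the assumptions of Theorem 1.2, does the whole sequence $|\psi_j|^2\,d\mathrm{Vol}$ converge to the normalised area?

*Organisation of the paper.* Section 2 introduces the transport of waves on $X$, and Section 3 outlines the argument. Section 4 deduces Theorem 1.1 from two propositions, which are proved in Sections 5 and 6. Theorem 1.2 is proved in Section 7. Section 8 contains the eigenvalue counts used along the way.

## 2. Elements of geometry on piecewise hyperbolic complexes

Let $G$ be the full isometry group of $\mathbb H$, and let $K\cong O(2)$ be the stabiliser of a point $o$. We normalise the Haar measure of $G$ so that it projects to the area on $\mathbb H=G/K$. Let $X_1,X_2$ generate unit-speed translations along perpendicular axes through $o$, and let $\Theta$ generate the rotations about $o$ at unit speed. Put $\gamma_t=\exp(tX_1)$.

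### 2.1. Tiles and books

Let $s\subset W_i$ and $s'\subset W_j$ be sides in the same edge $e$. Denote by $\varphi_{ss'}\in G$ the isometry which restricts to the gluing map $s\to s'$ and sends $W_i$ to the same side of $s'$ as $W_j$. Let $\rho_s$ be the reflection in $s$. All these isometries generate a countable group $\Lambda$, which is usually not discrete.

A *tile* is a pair $\sigma=(i,w)$ with $w\in\Lambda$, viewed as the polygon $w^{-1}W_i\subset\mathbb H$. A point $x$ of this tile represents the point $wx$ of $X$. The group $\Lambda$ acts freely on tiles. We write $Z\subset\mathbb H$ for the countable set of all corners of tiles.

The side $w^{-1}s$ of $\sigma$ is shared by the $2m$ tiles
$$(j,\varphi_{ss'}w)\quad\text{and}\quad(j,\varphi_{ss'}\rho_sw),\qquad s'\in e,\ s'\subset W_j .$$
We call this family a *book*. Its two *halves* are indexed by $e$ and are mirror images of each other. The scattering matrix of the edge is
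$$S=\tfrac2mJ-I,$$
where $J$ is the $m\times m$ matrix of ones. It is symmetric and $S^2=I$.

Since there are finitely many faces and their angles are positive, there is $\kappa>0$ with the following property. Let $x\in\sigma$ be at distance at least $r$ from the corners of $\sigma$. Then the disc $B(x,\kappa r)$ either lies in $\sigma$, or is cut by one side of $\sigma$ into two parts, each contained in all the tiles of the corresponding half of the book. We call such a disc *standard*.

### 2.2. Transport along paths

A piecewise geodesic path $c$ in $\mathbb H$ is *generic* if it avoids $Z$ and the endpoints of its segments lie on the boundary of no tile.

A *branch* along $c$ starts in a tile containing the initial point. Each time $c$ leaves the current tile, which has some index $s$ in a book, the branch passes to a tile of some index $s'$ in the other half and its weight is multiplied by $S_{ss'}$. Let $U_c(\sigma,\tau)$ be the total weight of the branches from $\sigma$ to $\tau$.

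**Lemma 2.1.** *The number of sides crossed by a branch along a geodesic segment of length at most $R$ is bounded in terms of $R$ and $X$.*

*Proof.* A sufficiently short segment can cross two sides of a tile only near their common corner. Hence all sides crossed by a branch along such a segment issue from one point $z$. The segment subtends an angle less than $\pi$ at $z$, and each tile traversed uses up at least the smallest angle of a face. Now cut the given segment into short ones. ∎

So only finitely many tiles can be reached from $\sigma$ along segments of length at most $R$. We write $Z(\sigma,R)$ for the finite set of their corners, including those of $\sigma$.

Each crossing applies the orthogonal matrix $S$, so the rows of $U_c$ are orthonormal. Reversing $c$ transposes $U_c$. Therefore $U_c$ is an orthogonal matrix, and $U_{cc'}=U_cU_{c'}$.

We say that a loop $c$ is *trivial on* $\sigma$ if $U_c(\sigma,\cdot)=\delta_\sigma$. Since $S^2=I$, a generic loop inside a standard disc of $\sigma$, based in $\sigma$, is trivial on $\sigma$.

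**Lemma 2.2.** *There is a constant $C_1$ with the following property. Let $x\in\sigma$, $d(x,y)\le R$, and $d(x,x'),d(y,y')\le\eta$. Suppose that $[x,y]$ is at distance more than $C_1\eta$ from $Z(\sigma,R)$. Then the loop $x\to y\to y'\to x'\to x$, if generic, is trivial on $\sigma$.*

*Proof.* By convexity of the distance, the segments $[x,y]$ and $[x',y']$ stay $\eta$-close. Cut the quadrilateral by generic transversal segments into cells of diameter at most $4\eta$. The loop is a product of loops which follow $[x,y]$ to a cell, go round it, and return. If $C_1=5/\kappa$, each cell lies in a standard disc of every tile reached there from $\sigma$. So each factor is trivial on $\sigma$. ∎

### 2.3. Frames and kernels

The *frame space* $\Omega$ is the set of pairs $(\sigma,g)$ with $g\in G$ and $go\in\sigma$, taken modulo $\Lambda$. It is the disjoint union of the frame bundles of the faces, and it carries the Haar measure. Functions on $X$ lift isometrically to $\Omega$. Let $\Omega_\delta$ be the set of frames for which $go$ is at distance at least $\delta$ from the corners of $\sigma$.

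A *kernel* is a $\Lambda$-invariant measurable function $T(\sigma,\sigma',g)$, defined when $go\in\sigma\cap\sigma'$. We view $T(g)$ as a matrix indexed by the tiles containing $go$. It acts on functions by
$$Tf(\sigma,g)=\sum_{\sigma'}T(\sigma,\sigma',g)f(\sigma',g).$$
We say that $T$ is *bounded by $M$* if the operator norm of $T(g)$ is at most $M$ for almost every $g$. A function on $X$ or $\Omega$ defines a diagonal kernel.

Let $\mathcal H$ be the Hilbert space of kernels with norm
$$\|T\|^2=\int_\Omega\sum_{\sigma'}|T(\sigma,\sigma',g)|^2 .$$
Since $G$ is unimodular, summing over columns instead of rows gives the same norm. A *sheet* is a $\Lambda$-orbit of pairs $(\sigma,\sigma')$ for which the open set
$$O(\sigma,\sigma')=\{g:go\in\operatorname{int}\sigma\cap\operatorname{int}\sigma'\}$$
is non-empty. Then $\mathcal H$ is the direct sum of the spaces $L^2(O(\sigma,\sigma'))$ over the countably many sheets.

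For $h\in G$, write $U=U_{[go,\,gho]}$, which is defined for almost every $g$. Set
$$\pi(h)f(\sigma,g)=\sum_\tau U(\sigma,\tau)f(\tau,gh),\qquad \alpha_hT(g)=U\,T(gh)\,U^{*}.$$
By unimodularity and the orthogonality of $U$, the operator $\pi(h)$ is unitary on $L^2(\Omega)$ with inverse $\pi(h^{-1})$. Likewise $\alpha_h$ is unitary on $\mathcal H$, because multiplication by $U^*$ preserves the norms of rows and multiplication by $U$ those of columns. Moreover, $\alpha_h$ is multiplicative on kernels and preserves bounds, and $\pi(h)Tf=(\alpha_hT)\pi(h)f$.

Because of the vertices, $\alpha$ is not a representation of $G$. It is a one-parameter group along $\exp(t\xi)$ for each $\xi\in\mathbb RX_1+\mathbb RX_2$, and
$$\alpha_{khk'}=\alpha_k\alpha_h\alpha_{k'}\qquad(k,k'\in K).$$
On a compact subset of $O(\sigma,\sigma')$, and for $h$ close to the identity,
$$\alpha_hT(\sigma,\sigma',g)=T(\sigma,\sigma',gh).\tag{2.1}$$
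Kernels that are continuous and compactly supported in finitely many open sheets are dense in $\mathcal H$. It follows that $\alpha_h\to I$ strongly as $h$ tends to the identity.

### 2.4. Eigenfunctions near an edge

Let $\Delta\psi=\lambda\psi$, and consider a standard disc cut by a book. On one part of the disc, let $\Psi$ be the $\mathbb C^m$-valued function formed by the values of $\psi$ in the $m$ tiles. On the other part, let $\Psi$ be $S$ times the corresponding vector.

The component of $\Psi$ along $(1,\dots,1)$ satisfies the Neumann condition and has been extended evenly. The orthogonal component has zero trace and has been extended oddly. Hence $\Psi$ is a weak, and so smooth, solution of $\Delta\Psi=\lambda\Psi$ on the disc.

Let $u$ be a left-invariant differential operator on $G$, and define $u\psi$ on $\Omega$ face by face. For small $h$, the function $\pi(h)u\psi$ is given locally by the components of $(u\Psi)(gh)$. Thus $h\mapsto\pi(h)u\psi$ is smooth near the identity with values in $L^2(\Omega_\delta)$, and its derivatives are the usual ones. If $u$ has order $d$, interior elliptic estimates give
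$$\|u\psi_j\|_{L^2(\Omega_\delta)}\le C_{u,\delta}(1+\lambda_j)^{d/2}.\tag{2.2}$$
Finally, $\Theta\psi=0$, and the Casimir operator $\mathcal C=X_1^2+X_2^2-\Theta^2$ acts on every $u\psi$ as $-\lambda$.

## 3. Strategy of the proof

The group $\alpha_{\gamma_t}$ plays the role of the geodesic flow. The off-diagonal entries of a kernel record the interference between split rays.

1. We average an observable $a$ along this flow and obtain an invariant kernel $T_a$.

2. Without vertices, $T_a$ would also be invariant under both horocycle flows. The vertices spoil the commutation relation only on a set of measure $O(|r|)$, where $r$ is the horocyclic displacement. So each entry of $T_a$ has bounded variation. Its stable and unstable derivatives are carried by surfaces that meet only along curves, and this forces the entry to be constant.

3. If $T_a=0$, then $a$ is close to a derivative along the flow. Derivatives have small expectation in eigenfunctions, by a commutator identity. The remainder is controlled by the Hilbert–Schmidt norm of an operator that averages over small discs.

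4. For generic lengths, we transport $T_a$ around a vertex and find that it has no entries between different faces along an edge. The scattering matrix then makes its diagonal constant.

## 4. The branching flow and reduction of the proof of Theorem 1.1

For $a\in L^\infty(X)$, the mean ergodic theorem gives the limit
$$T_a=\lim_{R\to\infty}\frac1R\int_0^R\alpha_{\gamma_t}a\,dt\qquad\text{in }\mathcal H.$$
It is the orthogonal projection of $a$ on the invariant kernels. It is bounded by $\|a\|_\infty$, since the kernels with that bound form a closed convex set. Let $\mathcal D$ be the space of smooth functions with compact support in the interiors of the faces.

**Proposition 4.1.** *For $a\in L^\infty(X)$, each entry $T_a(\sigma,\sigma',g)$ is almost everywhere equal to a constant $T_a(\sigma,\sigma')$.*

**Proposition 4.2.** *If $a\in\mathcal D$ and $T_a=0$, then $\operatorname{Var}(a,\lambda)\to0$.*

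We record some consequences of Proposition 4.1 for $T=T_a$. Constant entries make $T$ invariant under $\alpha_k$ for $k\in K$, and hence under every $\alpha_h$. Therefore
$$T(\sigma,\sigma')=\sum_{\tau,\tau'}U_c(\sigma,\tau)\,U_c(\sigma',\tau')\,T(\tau,\tau')\tag{4.1}$$
for almost every segment $c$ starting in $\sigma\cap\sigma'$. Each instance involves finitely many branches, which persist under small perturbations. So (4.1) holds for every generic segment, and then for every generic path.

Let $M_e$ be the $m\times m$ matrix of the entries of $T$ on one half of a book over the edge $e$. By $\Lambda$-invariance it is the same on both halves. Applying (4.1) to a short segment across the book gives
$$M_e=SM_eS.\tag{4.2}$$

Let $d_i=T(\sigma,\sigma)$ for any tile $\sigma=(i,w)$. The diagonal entries of $M_e$ are the numbers $d_i$ of the faces along $e$. Since $T$ is an orthogonal projection of $a$,
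$$\|T\|^2=\langle a,T\rangle=\sum_i\overline{d_i}\int_{W_i}a.\tag{4.3}$$

*Proof of Theorem 1.1.* For an edge of valence $2$ the matrix $S$ exchanges the two indices. So (4.2) shows that $d_i$ is constant on each chamber. If $a\in\mathcal D$ has mean zero on each chamber, then $T_a=0$ by (4.3), and Proposition 4.2 applies.

For $b\in L^2(X)$ and $\lambda\ge1$, Cauchy–Schwarz and Lemma 8.1 give
$$\operatorname{Var}(b,\lambda)\le\frac1{N(\lambda)}\int_X|b|^2\sum_{\lambda_j\le\lambda}|\psi_j|^2\le C\|b\|_2^2.\tag{4.4}$$
For general $a\in L^2(X)$, approximate $a-\bar a$ in $L^2$ by functions in $\mathcal D$ with mean zero on each chamber, and apply (4.4) to the difference. ∎

## 5. Regularity of invariant kernels

In this section we prove Proposition 4.1. Write $T=T_a$ and $M=\|a\|_\infty$. Let $u_r^\pm=\exp(rY^\pm)$ be the unit-speed horocycle subgroups, so that
$$u_r^+\gamma_t=\gamma_tu^+_{re^{-t}},\qquad u_r^-\gamma_{-t}=\gamma_{-t}u^-_{re^{-t}}.$$

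### 5.1. The commutation defect

For $|r|\le1$, let $A_r$ be the set of frames $(\sigma,g)$ such that $[go,g\gamma_1o]$ passes within $C_1|r|$ of $Z(\sigma,1)$. Since $Z(\sigma,1)$ is finite, the measure of $A_r$ is $O(|r|)$. Let $P_r$ be the diagonal kernel $\mathbf 1_{A_r}$.

**Lemma 5.1.** *There are kernels $D_r$, bounded by $2M$, such that $(1-P_r)D_r(1-P_r)=0$ and*
$$\alpha_{u_r^+}T-T=\sum_{k\ge0}\alpha_{\gamma_k}D_{re^{-k}}\qquad\text{in }\mathcal H.$$

*Proof.* Let $V_r(g)$ be the transport around the loop
$$go\to gu_r^+o\to gu_r^+\gamma_1o\to g\gamma_1o\to go .$$
By Lemma 2.2 this loop is trivial on $\sigma$ whenever $(\sigma,g)\notin A_r$. As $V_r$ is orthogonal, we get $V_r=P_rV_rP_r+(1-P_r)$.

Put $T'=\alpha_{\gamma_1}\alpha_{u^+_{r/e}}T$. Since $u_r^+\gamma_1=\gamma_1u^+_{r/e}$ and $T$ is invariant,
$$\alpha_{u_r^+}T=\alpha_{u_r^+}\alpha_{\gamma_1}T=V_rT'V_r^* .$$
The kernel $D_r=V_rT'V_r^*-T'$ is bounded by $2M$, satisfies $(1-P_r)D_r(1-P_r)=0$, and
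$$\alpha_{u_r^+}T-T=D_r+\alpha_{\gamma_1}\big(\alpha_{u^+_{r/e}}T-T\big).$$
Iterate this identity. The remainder after $k$ steps has norm $\|\alpha_{u^+_{re^{-k}}}T-T\|$, which tends to zero by strong continuity. ∎

### 5.2. Derivatives of an entry

Fix a pair $(\sigma,\sigma')$, and let $f(g)=T(\sigma,\sigma',g)$ on $O(\sigma,\sigma')$.

**Lemma 5.2.** *In the sense of distributions, $X_1f=0$, and $Y^\pm f$ is a Radon measure concentrated on the set of $g$ such that $g\gamma_to\in Z$ for some $t$ with $\pm t\ge0$.*

*Proof.* The first claim follows from (2.1) and invariance. The two signs are symmetric under time reversal, so we consider $Y^+$.

Let $O'$ be open and relatively compact in $O(\sigma,\sigma')$. For small $r$, Lemma 5.1 and (2.1) give
$$f(gu_r^+)-f(g)=\sum_{k\ge0}f_{k,r}(g)\qquad\text{on }O',$$
where $f_{k,r}$ is the $(\sigma,\sigma')$ entry of $\alpha_{\gamma_k}D_{re^{-k}}$. Abbreviate $\alpha=\alpha_{\gamma_k}$, $D=D_{re^{-k}}$ and $P=P_{re^{-k}}$. Then
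$$\alpha D=\alpha(P)\,\alpha(PD)+\alpha\big((1-P)DP\big)\,\alpha(P).\tag{5.1}$$

An entry of a product is at most the norm of a row of the first factor times the norm of a column of the second. By Cauchy–Schwarz, an entry of a product $BB'$ therefore has $L^1$ norm at most $\|B\|\,\|B'\|$. Both $\|PD\|$ and $\|(1-P)DP\|$ are at most $2M\|P\|$, and $\alpha$ is unitary. Hence
$$\|f_{k,r}\|_{L^1(O')}\le4M\|P\|^2\le CM|r|e^{-k}.\tag{5.2}$$

Equation (5.1) also locates the support. If $f_{k,r}(g)\ne0$, then some branch from $\sigma$ or $\sigma'$ along $[go,g\gamma_ko]$ ends in a tile $\tau$ with $(\tau,g\gamma_k)\in A_{re^{-k}}$. Only finitely many tiles $\tau$ can occur. So there is a finite set $Z_k\subset Z$, independent of $r$, such that $[g\gamma_ko,g\gamma_{k+1}o]$ passes within $C_1|r|$ of $Z_k$ whenever $f_{k,r}(g)\neq0$.

By (5.2) and a diagonal argument, there is a sequence $r\to0$ along which each $f_{k,r}/r$ converges weakly on $O'$ to a measure $\mu_k$ of mass at most $CMe^{-k}$. This measure is supported where $[g\gamma_ko,g\gamma_{k+1}o]$ meets $Z_k$. The bound (5.2) is summable in $k$, so $Y^+f=\sum_k\mu_k$ on $O'$. ∎

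### 5.3. Absence of jumps

We use two facts about a function $f$ of locally bounded variation in dimension three [AFP, Lemma 3.76 and Theorem 3.77]. Write $\mathscr H^2$ for two-dimensional Hausdorff measure.

- The measure $|\nabla f|$ vanishes on $\mathscr H^2$-null sets.
- The restriction of $\nabla f$ to a smooth surface with unit normal $\nu$ is $(f^+-f^-)\,\nu\,\mathscr H^2$, where $f^\pm$ are the traces of $f$.

*Proof of Proposition 4.1.* The vector fields $X_1,Y^+,Y^-$ form a frame on $G$. By Lemma 5.2, $f$ has locally bounded variation. For $z\in Z$, consider the smooth surfaces
$$\Sigma_z^\pm=\{g:g\gamma_to=z\text{ for some }t\text{ with }\pm t>0\},$$
and let $\Sigma^\pm=\bigcup_z\Sigma_z^\pm$.

The frames based at points of $Z$ form a countable union of curves. The set $\Sigma^+\cap\Sigma^-$ is also contained in such a union, because its frames point along lines through two distinct points of $Z$. These sets carry no mass for $\nabla f$. Hence $\nabla f$ is concentrated on $\Sigma^+\cup\Sigma^-$, the measure $Y^-f$ vanishes on $\Sigma^+$, and $Y^+f$ vanishes on $\Sigma^-$.

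Both horocyclic fields are transverse to every $\Sigma_z^\pm$. Indeed, horocyclic motion fixes one endpoint of the geodesic of the frame. If this endpoint is $\infty$ in the upper half-plane, the geodesic is a vertical line moving sideways at non-zero speed.

On $\Sigma_z^+$ we thus have
$$0=Y^-f=(f^+-f^-)\langle\nu,Y^-\rangle\,\mathscr H^2,\qquad\langle\nu,Y^-\rangle\ne0 .$$
So $f^+=f^-$, and $\nabla f$ vanishes on $\Sigma_z^+$. The same argument with $Y^+$ applies to $\Sigma_z^-$. We conclude that $\nabla f=0$.

The set $O(\sigma,\sigma')$ has two components, one for each orientation. They are exchanged by the reflection $k\in K$ in the axis of $\gamma_t$. The map $\alpha_k$ fixes $a$ and commutes with the flow, so it fixes $T$. Therefore $f$ takes the same value on both components. ∎

## 6. Bounding the quantum variance

In this section we prove Proposition 4.2.

Call a kernel *tame* if it is bounded, is supported on finitely many sheets, and for some $\delta>0$ vanishes unless both of its frames lie in $\Omega_\delta$. A tame kernel is a bounded operator on $L^2(\Omega)$.

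Call a tame kernel $B$ *smooth* if $h\mapsto\alpha_hB$ is smooth near the identity, for the essential supremum norm on entries. We then write $YB$ and $Y^2B$ for the first two derivatives of $t\mapsto\alpha_{\exp tY}B$ at $0$. These kernels are tame. Every $a\in\mathcal D$ is a smooth kernel.

A *symbol* is a polynomial $q(\xi)=\sum_\beta B_\beta\xi^\beta$ in $\xi\in\mathbb R^2$ with tame coefficients. For an eigenfunction $\psi$, put
$$\operatorname{Op}_\varepsilon(q)\psi=\sum_\beta B_\beta(-i\varepsilon X_1)^{\beta_1}(-i\varepsilon X_2)^{\beta_2}\psi .$$
If the coefficients are smooth, we define the symbol $Lq=\xi_1X_1q+\xi_2X_2q$.

### 6.1. Derivatives along the flow

The use of the Casimir operator in the next lemma goes back to Zelditch [Z87].

**Lemma 6.1.** *If $q$ has smooth coefficients, then $\langle\operatorname{Op}_\varepsilon(Lq)\psi_j,\psi_j\rangle=O(\varepsilon)$ as $\varepsilon\to0$, uniformly for $\lambda_j\le\varepsilon^{-2}$.*

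*Proof.* We may assume $q=B\xi^\beta$. Put $d=|\beta|$, $u=X_1^{\beta_1}X_2^{\beta_2}$, $\psi=\psi_j$ and $v=u\psi$. For $Y\in\{X_1,X_2,\Theta\}$ and $h=\exp tY$,
$$\langle(\alpha_hB)\pi(h)v,\psi\rangle=\langle Bv,\pi(h^{-1})\psi\rangle .$$
For small $t$, only frames in a fixed $\Omega_\delta$ are involved. By Section 2.4 we may differentiate twice at $t=0$, which gives
$$\langle(Y^2B)v+2(YB)Yv+BY^2v,\psi\rangle=\langle Bv,Y^2\psi\rangle .$$

Add these identities for $X_1$ and $X_2$, and subtract the one for $\Theta$. Since $\mathcal C$ acts on both $v$ and $\psi$ as $-\lambda_j$, we obtain
$$2\sum_{i=1}^2\langle(X_iB)X_iv,\psi\rangle=2\langle(\Theta B)\Theta v,\psi\rangle-\langle(X_1^2B+X_2^2B-\Theta^2B)v,\psi\rangle .$$
Here $\Theta v=[\Theta,u]\psi$, and $[\Theta,u]$ has order at most $d$. So the right side is $O(\varepsilon^{-d})$ by (2.2).

The operator $X_iu$ differs from the corresponding ordered monomial by an operator of order at most $d$. Multiplying by $(-i\varepsilon)^{d+1}$ proves the lemma. ∎

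### 6.2. A Hilbert–Schmidt estimate

As in [LMS], we use a radial averaging operator and its Selberg transform in place of a pseudodifferential calculus. Here the averages are taken over discs of the size of a wavelength.

**Lemma 6.2.** *For every symbol $q$,*
$$\limsup_{\varepsilon\to0}\ \varepsilon^2\sum_{\lambda_j\le\varepsilon^{-2}}\|\operatorname{Op}_\varepsilon(q)\psi_j\|^2\le\int_{|\xi|\le2}\|q(\xi)\|^2\,d\xi .$$

*Proof.* Let $k\in C_c^\infty(\mathbb R^2)$ be real and radial, and suppose that $\hat k(\xi)=\int k(y)e^{iy\cdot\xi}dy$ is at least $2$ on the unit disc. Put $k_\varepsilon(x,y)=\varepsilon^{-2}k(d(x,y)/\varepsilon)$.

If $\Delta\Psi=\lambda\Psi$ on a disc containing the support of $k_\varepsilon(x,\cdot)$, the circular means of $\Psi$ about $x$ solve the radial eigenvalue equation. Hence
$$\int k_\varepsilon(x,y)\Psi(y)\,dy=h_\varepsilon(\lambda)\Psi(x),$$
where $h_\varepsilon$ is the Selberg transform of $k_\varepsilon$. After rescaling, the radial equation converges to Bessel's equation. So $h_\varepsilon(\lambda)$ differs by $o(1)$ from the value of $\hat k$ at radius $\varepsilon\sqrt\lambda$, uniformly for $0\le\lambda\le\varepsilon^{-2}$. In particular $h_\varepsilon\ge1$ on this range when $\varepsilon$ is small.

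Apply this identity in standard discs to the functions $\Psi$ of Section 2.4, and differentiate with respect to the frame. For $\omega=(\sigma,g)$ we get
$$h_\varepsilon(\lambda_j)\operatorname{Op}_\varepsilon(q)\psi_j(\omega)=\int_XF_\varepsilon(\omega,x)\psi_j(x)\,dx ,$$
with $F_\varepsilon$ independent of $j$. The function $F_\varepsilon(\omega,\cdot)$ is a sum of boundedly many terms, one for each tile $\sigma'$ on which a coefficient $B_\beta(\sigma,\sigma',g)$ is non-zero. Each term is $O(\varepsilon^{-2})$ and is supported within $O(\varepsilon)$ of the point $x_{\sigma'}\in X$ represented by $go\in\sigma'$. Thus $\varepsilon^2\|F_\varepsilon(\omega,\cdot)\|_2^2$ is uniformly bounded.

A non-trivial isometry fixes a null set. So for almost every $\omega$ the points $x_{\sigma'}$ are distinct and lie in the interiors of faces. For such $\omega$ and small $\varepsilon$, the terms have disjoint supports. In the normal coordinates $y$ given by the frame $(\sigma',g)$, the term of $\sigma'$ is
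$$\varepsilon^{-2}\sum_\beta B_\beta(\sigma,\sigma',g)\,\big((i\partial)^\beta k\big)(y/\varepsilon)+O(\varepsilon^{-1}).$$
By Plancherel's theorem,
$$\varepsilon^2\|F_\varepsilon(\omega,\cdot)\|_2^2\longrightarrow\frac1{4\pi^2}\int\sum_{\sigma'}|q(\xi)(\sigma,\sigma',g)|^2\,|\hat k(\xi)|^2\,d\xi .$$

Bessel's inequality in $L^2(X)$ and dominated convergence on $\Omega$ now bound the upper limit in the statement by
$$\frac1{4\pi^2}\int\|q(\xi)\|^2|\hat k(\xi)|^2\,d\xi .$$
Finally, let $\hat k$ converge in the Schwartz topology to a radial function with values in $[0,3]$, equal to $3$ on the unit disc and supported in $|\xi|\le2$. Since $9<4\pi^2$, the lemma follows. ∎

### 6.3. Approximation by derivatives

Let $\mathcal K=L^2(\{|\xi|\le2\};\mathcal H)$. We regard $a$ as a constant symbol, and we identify $\xi$ with $\xi_1X_1+\xi_2X_2$.

**Lemma 6.3.** *If $a\in\mathcal D$ and $T_a=0$, then $a$ lies in the closure in $\mathcal K$ of the symbols $Lq$, where $q$ has smooth coefficients.*

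*Proof.* Let $F\in\mathcal K$ be orthogonal to all $Lq$. We show that $F$ is orthogonal to $a$.

For a smooth kernel $B$, the function $\xi\mapsto\langle F(\xi),\xi B\rangle$ is orthogonal to all polynomials on the disc. So it vanishes almost everywhere. The set of pairs $(X_1B,X_2B)$ is a separable subset of $\mathcal H^2$. Hence, for almost every $\xi\neq0$,
$$\langle F(\xi),\xi B\rangle=0\qquad\text{for all smooth }B.\tag{6.1}$$
Fix such a $\xi$.

Choose a pair $(\sigma,\sigma')$ and a frame $g_0\in O(\sigma,\sigma')$ such that $[g_0o,g_0\exp(-\xi)o]$ avoids $Z(\sigma,2)\cup Z(\sigma',2)$. Let $B$ be supported on this sheet, with a smooth entry supported very near $g_0$. The admissible frames $g_0$ form an open set of full measure. So these kernels $B$ span a dense subspace of $\mathcal H$.

We claim that $B_t=\alpha_hB$ is smooth for $h=\exp(t\xi)$ and $0\le t\le1$. It is tame by Lemma 2.1, because the branches issuing from the support of $B$ stay at a positive distance from the corners of their tiles. For $h_1$ near the identity, apply Lemma 2.2 to the segments $[go,gh^{-1}o]$ with $g$ in the support of $B$. This gives
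$$\alpha_{h_1}\alpha_hB=\alpha_h\,\alpha_{h^{-1}h_1h}B .$$
By (2.1), the right side is smooth in $h_1$. This proves the claim.

Now $\frac d{dt}B_t=\xi B_t$, so (6.1) shows that $\langle F(\xi),B_t\rangle$ is constant for $0\le t\le1$. By density, $F(\xi)$ is invariant under the group $\alpha_{\exp t\xi}$.

Write $\exp(t\xi)=k\gamma_{t|\xi|}k^{-1}$ with $k\in K$. Then $\alpha_k^{-1}F(\xi)$ is invariant under $\alpha_{\gamma_t}$. Since $\alpha_ka=a$,
$$\langle F(\xi),a\rangle=\langle\alpha_k^{-1}F(\xi),a\rangle=\langle\alpha_k^{-1}F(\xi),T_a\rangle=0 .$$
This holds for almost every $\xi$, as required. ∎

*Proof of Proposition 4.2.* Let $\eta>0$. By Lemma 6.3 we can write $a=Lq+p$, where $p$ is a symbol with $\|p\|_{\mathcal K}^2<\eta$. Put $\varepsilon=\lambda^{-1/2}$. By Lemma 6.1, for $\lambda_j\le\lambda$,
$$|\langle a\psi_j,\psi_j\rangle|^2\le2\|\operatorname{Op}_\varepsilon(p)\psi_j\|^2+O(\varepsilon^2).$$
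Lemmas 6.2 and 8.1 give $\limsup_{\lambda\to\infty}\operatorname{Var}(a,\lambda)\le C\eta$, with $C$ depending only on $X$. Let $\eta\to0$. ∎

## 7. Generic edge lengths

In this section $X$ satisfies the assumptions of Theorem 1.2.

Let $\mathcal P$ be the convex open set of all length vectors satisfying the strict triangle inequalities. Call a real analytic function on $\mathcal P$ *algebraic* if it is algebraic over the field generated over $\mathbb Q$ by the functions $\cosh\ell_e$. Algebraic functions form a ring. By the law of cosines, this ring contains the sines and cosines of all angles of faces. It also contains each $\sinh\ell_e$.

An algebraic function that is not identically zero does not vanish at our length vector. Indeed, its minimal equation, with denominators cleared, has as constant term a non-zero rational polynomial in the $\cosh\ell_e$. That polynomial would vanish wherever the function does.

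**Lemma 7.1.**

1. *No non-empty sum of angles of faces, with repetitions allowed, belongs to $2\pi\mathbb Z$.*
2. *Let $\sigma\ne\sigma'$ lie in the same half of a book, and let $z$ be the corner of $\sigma$ opposite to their common side. Then $z$ is not a corner of $\sigma'$, nor of any tile reached from $\sigma'$ along a generic segment.*

*Proof.* (1) Let $\theta$ be such a sum. The function $\cos\theta-1$ is algebraic. When all lengths equal $L$ and $L\to\infty$, the sum $\theta$ is positive and tends to $0$. So the function is not identically zero.

(2) A branch along a segment gives a chain of triangles $\sigma'=\tau_0,\tau_1,\dots,\tau_k$. Consecutive triangles lie on opposite sides of a common side, and no side is used twice in succession. The same chain of faces can be laid out in $\mathbb H$, together with $\sigma$, for every length vector in $\mathcal P$. For each corner $z'$ of $\tau_k$, the function $\cosh d(z,z')-1$ is then algebraic. We check that it is not identically zero.

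If $z'$ is an endpoint of the common side of $\sigma$ and $\sigma'$, this is clear.

Suppose that $z'$ is the third corner of $\sigma'$. Since $X$ is simplicial, $z$ and $z'$ represent different vertices of $X$. So $z=z'$ would force two different edges to have the same length.

In the remaining case, $z'$ was added at a later step of the chain. Take all lengths equal to $L$. Then $z$ is a corner of $\tau_0$, and each triangle of the chain is the mirror image of the previous one. Let $L\to\infty$, keeping the centre of $\tau_0$ fixed. The chain converges to a non-backtracking chain in the tessellation of $\mathbb H$ by reflected ideal triangles. There, every added vertex differs from the vertices of the first triangle. Hence $z'\ne z$ for large $L$. ∎

Now let $a\in\mathcal D$ and $T=T_a$.

**Lemma 7.2.** *Let $\sigma$ and $\tau$ be tiles with overlapping interiors. If a corner $z$ of $\sigma$ lies in $\tau$ but is not a corner of $\tau$, then $T(\sigma,\tau)=0$.*

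*Proof.* By convexity, $\operatorname{int}\sigma\cap\operatorname{int}\tau$ contains points arbitrarily close to $z$. Let $c$ be a very small generic triangular loop around $z$, based at such a point $x$. It lies in a standard disc of $\tau$, so it is trivial on $\tau$.

A branch from $\sigma$ along $c^k$, with $k\ge1$, passes through tiles that all have a corner at $z$. Their angular sectors at $z$ follow one another in the same direction. If the branch ended in $\sigma$, a non-empty sum of angles would belong to $2\pi\mathbb Z$, contrary to Lemma 7.1(1). Thus $U_c^k(\sigma,\sigma)=0$ for all $k\ge1$. The rows $U_c^k(\sigma,\cdot)$, $k\ge0$, are therefore orthonormal.

By (4.1),
$$T(\sigma,\tau)=\sum_{\sigma_1}U_c^k(\sigma,\sigma_1)\,T(\sigma_1,\tau)\qquad\text{for every }k\ge0 .$$
The column $T(\cdot,\tau)$, indexed by the tiles containing $x$, is square summable because $T$ is bounded and has constant entries. Bessel's inequality forces $T(\sigma,\tau)=0$. ∎

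*Proof of Theorem 1.2.* Let $\sigma\ne\sigma'$ and $z$ be as in Lemma 7.1(2). Choose a generic segment $c$ from a point of $\operatorname{int}\sigma\cap\operatorname{int}\sigma'$ to a point $y\in\operatorname{int}\sigma$ close to $z$. This segment stays in $\sigma$, so (4.1) reads
$$T(\sigma,\sigma')=\sum_\tau U_c(\sigma',\tau)\,T(\sigma,\tau).$$
By Lemma 2.1, the tiles $\tau$ that occur belong to a finite set independent of $c$. They contain $y$, so they contain $z$ once $y$ is close enough to $z$. By Lemma 7.1(2), none of them has $z$ as a corner. Lemma 7.2 then gives $T(\sigma,\sigma')=0$.

Every matrix $M_e$ is thus diagonal. By (4.2) it commutes with $S$, and hence with $J$. A diagonal matrix commuting with $J$ is scalar. So $d_i=d_j$ whenever $W_i$ and $W_j$ share an edge, and by connectedness all the $d_i$ are equal.

If $\int_Xa=0$, then (4.3) gives $T_a=0$, and Proposition 4.2 gives $\operatorname{Var}(a,\lambda)\to0$. By (4.4), this extends to every $a\in L^2(X)$ of mean zero. Subtracting the mean from a general $a$ completes the proof. ∎

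## 8. Counting eigenvalues

It remains to justify the two bounds used in Sections 4 and 6.

**Lemma 8.1.** *There are $c,C>0$, depending on $X$, such that for all $\lambda\ge1$ and almost every $x\in X$,*
$$N(\lambda)\ge c\lambda,\qquad\sum_{\lambda_j\le\lambda}|\psi_j(x)|^2\le C\lambda .$$

*Proof.* The form domain contains $H_0^1(W_1)$. For large $\lambda$, the first bound therefore follows from the min-max principle and Weyl's law for the Dirichlet problem on $W_1$. For bounded $\lambda$ it holds because $0$ is an eigenvalue.

Each face is a Lipschitz domain and satisfies Nash's inequality. Summing over the faces gives
$$\|f\|_2^4\le C\big(\|\nabla f\|_2^2+\|f\|_2^2\big)\|f\|_1^2$$
on the form domain. Truncation preserves the matching of traces, so $e^{-t\Delta}$ is a symmetric Markov semigroup. For such a semigroup, this inequality implies
$$\|e^{-t\Delta}\|_{L^2\to L^\infty}\le Ct^{-1/2}\qquad(0<t\le1);$$
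see [Da, Section 2.4]. Hence $\sum_je^{-2t\lambda_j}|\psi_j(x)|^2\le C^2/t$ almost everywhere. Taking $t=1/\lambda$ gives the second bound. ∎
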